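# The fibres of Lusztig's map from unipotent character sheaves to strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig has mapped the unipotent character sheaves of a reductive group onto its strata, and has parametrized each fibre using component groups of unipotent elements in various characteristics. His proof tabulates the map. We deduce the parametrization from an inclusion–exclusion identity over the primes, without computing the map.

## Introduction

**0.1.** Fix a connected reductive group $H$ over $\mathbf C$, quasi-simple or a torus, with Weyl group $W$ and set of simple reflections $I$. Write $Pr$ for the set of primes and put $\overline{Pr}=Pr\cup\{0\}$. For $p\in Pr$, write $H_p$ for a group of the same type over $\overline{\mathbf F}_p$, and put $H_0=H$.

For $p\in\overline{Pr}$, the Springer correspondence attaches to a unipotent class $\gamma$ of $H_p$, with the constant local system, a representation $e_p(\gamma)\in\mathrm{Irr}(W)$. The map $e_p$ is injective and sends the regular class to the unit representation $1$. Let $\mathrm{Irr}_p(W)$ be its image and let $\mathrm{Irr}_*(W)=\bigcup_p\mathrm{Irr}_p(W)$.

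Fix $r\in\overline{Pr}$. Following [L15], we identify the set of strata of $H_r$ with $\mathrm{Irr}_*(W)$. In [L23], Lusztig defines a map
$$\tau:CS(H_r)\to\mathrm{Irr}_*(W)$$
on the set of unipotent character sheaves of $H_r$. His main result, [L23, Theorem 1.11], puts $\tau^{-1}(E)$ in bijection with a set $c(E)^*$ built from component groups. We restate it as Theorem 1.8.

In the exceptional types, the proof in [L23] computes $\tau$ on all 319 objects, using the explicit generalized Springer correspondence of [S85] and [H22]. It then compares the two sides on each of the 168 strata. We know of no other proof. We show instead that both $\tau^{-1}(E)$ and $c(E)^*$ have cardinality
$$n_0(E)+\sum_{p\in Pr}\bigl(n_p(E)-n_0(E)\bigr)+\epsilon(E).\tag{a}$$
Here $n_p(E)$ is the number of irreducible equivariant local systems on the class $e_p^{-1}(E)$ of the adjoint group, and is $0$ if there is no such class. The term $\epsilon(E)$ is $2$ if $H$ has type $E_8$ and $E=1$, and is $0$ otherwise.

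The reason for (a) is that, for a given character sheaf, at most one prime behaves differently from characteristic $0$, and $\tau$ follows that prime. The corrections coming from different primes therefore add up.

The proof is not free of classification. It uses the list of cuspidal objects (1.2), and two comparisons between characteristics (1.4, 1.7) of the kind already needed to define $\tau$ and $c(E)^*$. For the series induced from proper Levi subgroups other than tori, it uses only that the generalized Springer correspondence is a bijection.

For classical groups our argument is essentially that of [L23, 2.2]; the new part concerns the exceptional groups. The description of $\tau$ in Lemma 2.1 agrees with the one in Lusztig's survey [L26, §11]. Viewing local systems on unipotent classes as a subset of $CS(H_p)$ which varies with $p$ is also a familiar idea; see [H23, §3] for type $E_8$.

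**0.2. Notation.** The sets and maps above depend only on the adjoint group, so we take $H$ adjoint. Its Levi subgroups then have connected centre. Type $A$ and the trivial group count as classical.

For $J\subset I$, let $L_{J,p}$ be a standard Levi subgroup of $H_p$ of type $J$. Let $W_J$ be its Weyl group and put $W^J=N_W(W_J)/W_J$. For a finite group $\Gamma$, let $\hat\Gamma$ be its set of irreducible characters. Representations of exceptional Weyl groups are named as in [S85].

For $E\in\mathrm{Irr}_p(W)$, let $\mathcal A_{p,E}$ be the component group of the centralizer in $H_p$ of an element of $e_p^{-1}(E)$. Thus $n_p(E)=\sharp\hat{\mathcal A}_{p,E}$.

## 1. The map $\tau$ and the sets $c(E)^*$

This section recalls Lusztig's definitions and states the earlier results that we quote.

**1.1.** Let $CS^\emptyset(L_{J,r})$ be the set of unipotent cuspidal character sheaves on $L_{J,r}$. Let $Cu(L_{J,p})$ be the set of cuspidal pairs $(\gamma,\mathcal E)$ of $L_{J,p}$ in which $\gamma$ is a unipotent class. We use two general theorems.

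(a) *Decomposing induced cuspidal sheaves identifies $CS(H_r)$ with the set of triples $(J,E',A)$, where $J\subset I$, $E'\in\mathrm{Irr}(W^J)$ and $A\in CS^\emptyset(L_{J,r})$.* See [L85, §4] and [L15a, §3].

(b) *The generalized Springer correspondence is a bijection from the set of triples $(J,E',c)$, where $J\subset I$, $E'\in\mathrm{Irr}(W^J)$ and $c\in Cu(L_{J,p})$, to the set of pairs formed by a unipotent class of $H_p$ and an irreducible equivariant local system on it.* See [L84, 6.5, 9.2].

For a cuspidal object of either kind, let $\delta$ be the dimension of the variety of Borel subgroups of the Levi subgroup which contain a general element of the support.

**1.2.** The sets $Cu$ are determined in [L84, §§10–15], [LS85] and [S85]. The sets $CS^\emptyset$ are determined in [L86, §§18–23] and, in small characteristic, in [Sh95]; see also [L12] and 3.3 below. The result is as follows.

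(a) If $J=\emptyset$, both sets have one element. If $J$ has a component of type $A$, both are empty. In all other cases $J$ is connected.

(b) Let $J$ have type $B_n$, $C_n$ or $D_n$. The sets $CS^\emptyset(L_{J,r})$ and $Cu(L_{J,2})$ each have one element if $n=k(k+1)$ (types $B,C$) or $n=4k^2$ (type $D$). Otherwise both are empty. In types $B_2,B_3,C_3,D_4,\dots,D_7$ we have $Cu(L_{J,p})=\emptyset$ for $p\ne2$.

(c) Let $J$ have exceptional type. The table gives the values of $\delta$ with multiplicity, where $d^m$ stands for $m$ copies of $d$. The column $CS^\emptyset$ is valid for every $r$. The values on $Cu(L_{J,p})$ are those in column $0$, together with those in column $p$ if $p\in\{2,3,5\}$.

| $J$ | $CS^\emptyset$ | $0$ | $2$ | $3$ | $5$ |
|---|---|---|---|---|---|
| $E_6$ | $0^2$ | | | $0^2$ | |
| $E_7$ | $0^2$ | | $0^2$ | | |
| $G_2$ | $1,0^3$ | $1$ | $0$ | $0^2$ | |
| $F_4$ | $4,2,1,0^4$ | $4$ | $2,1,0^2$ | $0^2$ | |
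| $E_8$ | $16,7,6,3^2,1^2,0^6$ | $16$ | $7,6,1^2$ | $3^2$ | $0^4$ |

In each row, the column $CS^\emptyset$ is the disjoint union of the last four columns, except that two zeros are left over in type $E_8$.

**1.3.** By 1.2, for each $J$ we can choose a partition and injections
$$CS^\emptyset(L_{J,r})=Y_0\sqcup\bigsqcup_{p\in Pr}Y_p\sqcup Y_*,\qquad \iota_p:Y_0\cup Y_p\to Cu(L_{J,p})\quad(p\in\overline{Pr})$$
in the following way.

- If $J=\emptyset$, the whole set is $Y_0$.
- In case 1.2(b), the whole set is $Y_2$.
- In case 1.2(c), the parts $Y_0,Y_2,Y_3,Y_5$ match the last four columns, each $\iota_p$ preserves $\delta$, and $Y_*$ consists of the objects left over.

The remaining parts are empty. If $p=2$ or $H$ is exceptional, then $\iota_p$ is bijective for every $J$. For exceptional $H$ this uses the last sentence of 1.2(b), which covers all subdiagrams of type $B$, $C$ or $D$.

Sorting the triples $(J,E',A)$ according to the part containing $A$ gives
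$$CS(H_r)=X_0\sqcup\bigsqcup_{p\in Pr}X_p\sqcup X_*.$$
The set $X_*$ has two elements in type $E_8$ and is empty otherwise. The set $X_0$ consists of the triples with $J=\emptyset$, which we identify with $\mathrm{Irr}(W)$, and of one cuspidal object $x_0$ in types $G_2,F_4,E_8$.

For $p\in\overline{Pr}$ define
$$f_p:X_0\cup X_p\to\mathrm{Irr}_p(W),\qquad f_p(J,E',A)=e_p(\gamma),$$
where $\gamma$ is the class which 1.1(b) attaches to $(J,E',\iota_p(A))$. Since 1.1(b) is a bijection, we obtain:

(a) *If $p=2$ or $H$ is exceptional, then $\sharp f_p^{-1}(E)=n_p(E)$ for all $E\in\mathrm{Irr}(W)$.*

**1.4.** On $\mathrm{Irr}(W)$, the map $f_p$ involves only the ordinary Springer correspondence, and it is a retraction onto $\mathrm{Irr}_p(W)$. We quote three facts from [L84], [LS85] and [S85].

(a) $\mathrm{Irr}_0(W)\subset\mathrm{Irr}_p(W)$ for every prime $p$.

(b) If $p$ is odd and $E'\in\mathrm{Irr}(W)$, then $f_p(E')=f_0(E')$, with two exceptions. Both have $p=3$: they are $E'=\epsilon_l$ in type $G_2$ and $E'=175_{12}$ in type $E_8$. These two representations satisfy $f_2(E')=f_0(E')$.

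(c) In types $G_2,F_4,E_8$, the representation $f_p(x_0)$ does not depend on $p\in\overline{Pr}$. It is $\theta'$, $\chi_{12}$, $4480_{16}$ respectively.

The exceptions in (b) are the Springer representations of the one additional unipotent class which $G_2$ and $E_8$ each have in characteristic $3$.

**Lemma 1.5.** *For $x\in X_0$ there is at most one prime $p$ with $f_p(x)\neq f_0(x)$. If $H$ is classical, this prime can only be $2$.*

*Proof.* For $x=x_0$ there is no such prime, by 1.4(c). By 1.4(b), it can only be $3$ for the two representations named there, and it can only be $2$ for all the others. ∎

**1.6.** In our notation, the definition of $\tau$ in [L23, 1.8] reads as follows. Let $x=(J,E',A)$.

(i) Suppose $x\in X_0$. If some prime $p$ has $f_p(x)\ne f_0(x)$, then $\tau(x)=f_p(x)$. Otherwise $\tau(x)=f_0(x)$.

(ii) If $J=I$ has type $G_2$, $F_4$ or $E_8$ and $\delta(A)=0$, then $\tau(x)=1$.

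(iii) In all other cases $x\in X_p$ for a prime $p$ determined by $J$ and $\delta(A)$, and $\tau(x)=f_p(x)$.

The prime in (iii) is called $r_0$ in [L23]. There $\iota_p(A)$ is obtained by transporting $A$ to characteristic $p$ and restricting it to the unipotent class which supports it. This is one of the choices allowed in 1.3, and our proof applies to all of them.

**1.7.** We quote three facts about component groups; see [S85] or [LiS12]. Let $E\in\mathrm{Irr}_0(W)$.

(a) $\mathcal A_{p,E}\cong\mathcal A_{0,E}$ if $p$ is good, and also if $p=5$ and $E\neq1$.

(b) In type $E_8$, the group $\mathcal A_{p,1}$ is cyclic of order $1,4,3,5$ for $p=0,2,3,5$ respectively.

(c) If neither $\mathcal A_{2,E}$ nor $\mathcal A_{3,E}$ is isomorphic to $\mathcal A_{0,E}$, then $\mathcal A_{0,E}$ is a quotient of both. Indeed it is trivial, except for $E=112_3$ in type $E_8$, where the groups for $p=0,2,3$ are $\mathbf Z/2$, $(\mathbf Z/2)^2$, $\mathbf Z/6$.

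Fact (c) serves only to make the definition below meaningful.

For $E\in\mathrm{Irr}_0(W)$, let $P(E)$ be the set of primes $p$ with $\mathcal A_{p,E}\not\cong\mathcal A_{0,E}$. For $E\in\mathrm{Irr}_*(W)-\mathrm{Irr}_0(W)$, let $P(E)$ be the set of primes $p$ with $E\in\mathrm{Irr}_p(W)$. Such a prime satisfies $f_p(E)=E\ne f_0(E)$, so it is unique by Lemma 1.5. In both cases,
$$n_p(E)=n_0(E)\quad\text{for all primes }p\notin P(E).\tag{d}$$

The set $c(E)^*$ of [L23, 1.10] is defined by four cases, which are exhaustive by (a) and (b).

- If $P(E)=\emptyset$, it is $\hat{\mathcal A}_{0,E}$.
- If $P(E)=\{p\}$, it is $\hat{\mathcal A}_{p,E}$.
- If $P(E)=\{2,3\}$, it is the union of $\hat{\mathcal A}_{2,E}$ and $\hat{\mathcal A}_{3,E}$, glued along the copies of $\hat{\mathcal A}_{0,E}$ given by (c).
- If $P(E)=\{2,3,5\}$, it is the disjoint union over $1\le m\le6$ of the sets of faithful irreducible characters of $\mathbf Z/m$.

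The last case occurs exactly when $H$ has type $E_8$ and $E=1$.

**Theorem 1.8** (Lusztig). *For every $r\in\overline{Pr}$ there is a bijection*
$$CS(H_r)\xrightarrow{\ \sim\ }\bigsqcup_{E\in\mathrm{Irr}_*(W)}c(E)^*$$
*which carries $\tau^{-1}(E)$ onto $c(E)^*$ for each $E$. In particular, $\tau$ is surjective.*

## 2. Proof of the theorem

**Lemma 2.1.** *We have $\tau=f_p$ on $X_p$ for every prime $p$, and $\tau=1$ on $X_*$.*

*Proof.* The elements of $X_*$ fall under 1.6(ii). An element $x\in X_p$ falls under 1.6(ii) or 1.6(iii), and in the second case there is nothing to prove. In the first case $x=(I,1,A)$, and $\iota_p(A)$ is a cuspidal pair $(\gamma,\mathcal E)$ of $H_p$ with $\delta=0$. So $\gamma$ is the regular class, and $f_p(x)=e_p(\gamma)=1=\tau(x)$. ∎

**Proposition 2.2.** *For $E\in\mathrm{Irr}_*(W)$, the cardinality of $\tau^{-1}(E)$ is given by 0.1(a).*

*Proof.* Suppose that $H$ is classical. Then $CS(H_r)=X_0\cup X_2$, and $\tau=f_2$ by Lemmas 1.5 and 2.1. Hence $\sharp\tau^{-1}(E)=n_2(E)$ by 1.3(a). Since $P(E)\subset\{2\}$, this equals 0.1(a) by 1.7(d).

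Now suppose that $H$ is exceptional. We work in the free abelian group with basis $[E]$, $E\in\mathrm{Irr}_*(W)$. For $x\in X_0$ we have
$$[\tau(x)]=[f_0(x)]+\sum_{p\in Pr}\bigl([f_p(x)]-[f_0(x)]\bigr).$$
Indeed, by Lemma 1.5 at most one summand is nonzero, and the identity then restates 1.6(i). For $x\in X_p$ with $p$ prime, Lemma 2.1 gives $[\tau(x)]=[f_p(x)]$. Adding all these identities, we get
$$\sum_{x\notin X_*}[\tau(x)]=\sum_{x\in X_0}[f_0(x)]+\sum_{p\in Pr}\Bigl(\sum_{x\in X_0\cup X_p}[f_p(x)]-\sum_{x\in X_0}[f_0(x)]\Bigr).$$
By 1.3(a), the coefficient of $[E]$ on the right is $n_0(E)+\sum_p(n_p(E)-n_0(E))$. By Lemma 2.1, the set $X_*$ contributes $\epsilon(E)$ further elements to $\tau^{-1}(E)$. ∎

**2.3.** By 1.7(d), the sum in 0.1(a) may be restricted to $p\in P(E)$. In the first three cases of the definition of $c(E)^*$ we have $\epsilon(E)=0$, so 0.1(a) is respectively
$$n_0(E),\qquad n_p(E),\qquad n_2(E)+n_3(E)-n_0(E).$$
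Each of these is $\sharp c(E)^*$ by definition. In the fourth case, 1.7(b) shows that 0.1(a) is
$$1+(4-1)+(3-1)+(5-1)+2=12,$$
while $\sharp c(E)^*=1+1+2+2+4+2=12$.

With Proposition 2.2 this gives $\sharp\tau^{-1}(E)=\sharp c(E)^*>0$ for every $E\in\mathrm{Irr}_*(W)$. Choosing a bijection for each $E$ proves Theorem 1.8. ∎

## 3. Complements

**3.1.** As a check, sum 0.1(a) over $E$ in type $E_8$. The numbers $\sum_En_p(E)$ are $113,146,127,117$ for $p=0,2,3,5$; see [L84, 15.3] or [H23, §3]. We obtain
$$113+33+14+4+2=166,$$
which is the known number of unipotent character sheaves.

**3.2.** The proof is unaffected if the labels $E'$ are permuted within a series with $J\neq\emptyset$, in either 1.1(a) or 1.1(b). In particular, Theorem 1.8 does not depend on the ambiguity in [S85] which is resolved in [H22]. That result is needed only to say which objects lie in a given fibre.

**3.3.** To help in comparing 1.2(c) with the sources, we recall the supports in types $G_2,F_4,E_8$. In these types all cuspidal character sheaves are unipotent. They correspond to the pairs $(s,c)$, where $s$ is an isolated semisimple element up to conjugacy and $c$ is a cuspidal pair on a unipotent class of its centralizer ([L84, 2.10], [L86, 23.1], [L12, 3.10]). This correspondence preserves $\delta$.

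The element $s=1$ accounts for columns $0$ and $r$. For a prime $p\ne r$, the distinct values in column $p$ come, in order, from centralizers of the following types.

| | $p=2$ | $p=3$ | $p=5$ |
|---|---|---|---|
| $G_2$ | $A_1A_1$ | $A_2$ | |
| $F_4$ | $B_4,\ C_3A_1,\ A_3A_1$ | $A_2A_2$ | |
| $E_8$ | $E_7A_1,\ D_8,\ D_5A_3$ | $E_6A_2$ | $A_4A_4$ |

The two remaining sheaves in type $E_8$ come from the regular unipotent class of a centralizer of type $A_5A_2A_1$ if $r\ne2,3$, of type $E_6A_2$ if $r=2$, and of type $E_7A_1$ if $r=3$. In each case the component group is $\mathbf Z/6$, and the local systems are given by its two faithful characters. Lusztig notes in [L23, 3.2] that this centralizer is misstated in [Sh95, p. 351]. Our argument uses only the value $\delta=0$.
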